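\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{Theorem}{Theorem}
\newcommand{\Q}{\mathbb Q}

\title{Inert cells and decomposable cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'elix and Halperin proved that a cell attached to a connected space is rationally inert exactly when the induced map of Sullivan completions has a rationally wedge-like homotopy fibre. We give a short proof, with no restriction on the space or on the dimension of the cell. The main step is that the property ``every decomposable cycle is a boundary'' survives division by one generator of a Sullivan algebra. No acyclic closure is used, and the cohomology of the fibre does not have to be computed.
\end{abstract}

\vspace{3mm}\noindent {\bf 2020MSC:} 55P62, 55P05

\vspace{8mm}
The study of inert attaching maps goes back to Anick \cite{An} and to Halperin and Lemaire \cite{HL}, whose spaces are simply connected and of finite type. In \cite{FH} F\'elix and Halperin remove both restrictions by passing to the Sullivan completion $X\to X_\Q$. Their main theorem recognizes inertness from a homotopy fibre, and our purpose is to give it a simpler proof.

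\vspace{3mm}\noindent {\bf Convention.} Vector spaces, algebras and cohomology $H(-)$ are taken over $\Q$. Spaces are based CW complexes or simplicial sets. Given $f:S^n\to X$, with $X$ connected and $n\geq 1$, we put $Y=X\cup_fD^{n+1}$. We write $i:X\to Y$ for the inclusion and $F(f)$ for the homotopy fibre of $i_\Q:X_\Q\to Y_\Q$.

\vspace{3mm}\noindent {\bf Definition.} The class $[f]$ is \emph{rationally inert} when $\pi_*(i_\Q)$ is surjective.

\vspace{3mm}\noindent {\bf Definition.} Let $S$ be a non-empty set, and let $n_\sigma\geq 1$, $\sigma\in S$, be integers. As $T$ runs through the finite subsets of $S$, the projections between the wedges $\bigvee_{\sigma\in T}S^{n_\sigma}$ give an inverse limit
$$\varprojlim_T\, \Big(\bigvee_{\sigma\in T}S^{n_\sigma}\Big)_\Q .$$
A connected space with the homotopy type of such a limit is \emph{rationally wedge-like}.

\begin{Theorem} {\rm (\cite[Theorem 1]{FH})} Let $X$ be any connected space and let $[f]\in\pi_n(X)$, $n\geq 1$. Then $[f]$ is rationally inert if and only if $F(f)$ is rationally wedge-like.
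\end{Theorem}

The fibre is the realization of a minimal Sullivan algebra $\land Z$, and the heart of the matter is to show that for inert $[f]$ the decomposable cycles of $\land Z$ are boundaries. In \cite{FH} this is done by tensoring with the acyclic closure of the model of $Y$, computing $H(\land Z)$ from a connecting homomorphism, and controlling a multiplicative lift of $\land Z$ to that tensor product. The later memoir \cite{FH2} treats families of cells, using enriched differential Lie algebras and holonomy representations. For ordinary spaces, when $\Omega i$ has a right homotopy inverse, a theorem of Beben and Theriault \cite{BT} describes the fibre of $i$ through a half-smash product; a short proof is in \cite{KM}. That argument does not apply directly here, because $i_\Q$ need not be a cell attachment.

We observe instead that the required property is already visible in the relative cochains of $(Y,X)$, since products vanish on a sphere. It then descends to the fibre one generator at a time (Proposition 3). In the converse, a comparison of first letters of words takes the place of the results on completed homotopy Lie algebras and their centres that are quoted in \cite{FH}.

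The frame of the argument is that of \cite{FH}: the model of the attachment, the recognition of wedges by their decomposable cycles, and the use of vanishing Whitehead products in the converse, with a single sphere treated apart. Dividing by one generator, according to its parity, is a classical device, familiar from the Gysin and Wang sequences and from the mapping theorem for rational category \cite{cat}. Our contribution is Proposition 3 and its use here. Nothing is assumed from \cite{FH} or \cite{FH2}.

\section{Sullivan algebras and their realizations}

We use the following standard material, for which see \cite{BG}, \cite{FHTI} and \cite{FHTII}. A \emph{Sullivan algebra} is a cdga $\land V$, with $V=V^{\geq 1}$, such that $V$ is an increasing union of subspaces $V(k)$, $k\geq 0$, with $dV(0)=0$ and $dV(k+1)\subset\land V(k)$. We write $\land^+V$ for $\land^{\geq 1}V$. The elements of $\land^{\geq 2}V$ are \emph{decomposable}, and $\land V$ is \emph{minimal} if $dV$ consists of decomposables. In that case, if $V\neq 0$ then $H^+(\land V)\neq 0$, since $V$ contains a non-zero cycle.

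The realization $\langle\land V\rangle$ has as its $q$-simplices the morphisms $\land V\to A_{PL}(\Delta^q)$, and so realization turns unions into inverse limits. If $\land W$ is the minimal model of $X$, then $X_\Q=\langle\land W\rangle$.

\begin{enumerate}
\item[(A)] Based homotopy classes of maps $K\to\langle\land V\rangle$ correspond naturally to based homotopy classes of morphisms $\land V\to A_{PL}(K)$. In the latter, $A_{PL}(K)$ may be replaced by any quasi-isomorphic augmented cdga. For minimal $\land V$ this identifies $\pi_k\langle\land V\rangle$, as a pointed set, with the morphisms $\land V\to H(S^k)$, that is, with $\mathrm{Hom}(V^k,\Q)$. A morphism of minimal algebras induces on homotopy groups the dual of its linear part. (\cite[\S 8]{BG}, \cite[Chapter 1]{FHTII})

\item[(B)] A morphism $\lambda:\land V\to\land W$ of minimal Sullivan algebras with $H^1(\lambda)$ injective factors as
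$$\land V\longrightarrow\land V\otimes\land Z\stackrel{\simeq}{\longrightarrow}\land W,$$
where the middle term is a relative Sullivan algebra, $Z=Z^{\geq 1}$, and the quotient $(\land Z,\overline d)$ is minimal. The homotopy fibre of $\langle\lambda\rangle$ is $\langle\land Z\rangle$. If the linear part of $\lambda$ is injective, we can and do change generators so that $W=V\oplus Z$ and $\lambda$ is the inclusion $\land V\subset\land V\otimes\land Z=\land W$. (\cite[\S 14]{FHTI}, \cite[\S 8]{BG}, \cite[Chapter 3]{FHTII})

\item[(C)] If $\land Z$ is minimal and each $Z^k$ is finite dimensional, then $H(\land Z)\cong H(\langle\land Z\rangle)$. (\cite[\S 10]{BG})
\end{enumerate}

\section{Models of wedge-like spaces}

Fix $S$ and the integers $n_\sigma$. Let $L_S$ be the free graded Lie algebra on letters $x_\sigma$ of degree $n_\sigma-1$, regarded as a subspace of the tensor algebra $UL_S$ on the same letters. Counting the occurrences of each letter splits $L_S$ into finite dimensional components. Let $Z_S$ be the direct sum of the duals of these components, with degrees raised by one, and let $d:Z_S\to\land^2Z_S$ be dual to the bracket. The filtration by bracket length shows that $\land Z_S$ is a minimal Sullivan algebra.

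Denote by $z_\sigma\in Z_S$ the element dual to $x_\sigma$, and give $H_S=\Q\oplus\bigoplus_\sigma\Q z_\sigma$ zero differential and zero products $z_\sigma z_{\sigma'}$. Then the projection
$$\land Z_S\longrightarrow H_S$$
is a quasi-isomorphism. Indeed, $\land Z_S$ is the componentwise dual of the standard complex computing $\mathrm{Tor}^{UL_S}(\Q,\Q)$, and the augmentation ideal of a tensor algebra is the free module on its letters.

For finite $T\subset S$, take the spheres to be $\Delta^{n_\sigma}/\partial\Delta^{n_\sigma}$. Their volume forms give quasi-isomorphisms $H_T\to A_{PL}(\bigvee_{\sigma\in T}S^{n_\sigma})$ which commute with the maps induced by the projections. Thus the algebras $\land Z_T$ and their inclusions are strictly compatible models of the wedges and their projections, and the $\langle\land Z_T\rangle$ form the inverse system in the definition. Since $\land Z_S$ is the union of the $\land Z_T$, the limit is $\langle\land Z_S\rangle$. Hence:

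\vspace{2mm}\emph{The rationally wedge-like spaces are, up to homotopy, the $\langle\land Z_S\rangle$ with $S\neq\emptyset$.}

\vspace{3mm}\noindent {\bf Proposition 1.} {\sl Let $\land Z$ be a minimal Sullivan algebra with $Z\neq 0$ in which every decomposable cycle is a boundary. Then $\langle\land Z\rangle$ is rationally wedge-like.}

\vspace{3mm}\noindent {\sl proof:} By hypothesis, taking the linear part of a cycle gives an injection $H^+(\land Z)\to Z$. Choose a left inverse and extend it by zero on $\land^{\geq 2}Z$. This gives a cdga quasi-isomorphism $\land Z\to H_S$, where $S\neq\emptyset$ indexes a homogeneous basis of $H^+(\land Z)$. By uniqueness of minimal models, $\land Z\cong\land Z_S$. \hfill$\square$

\vspace{3mm}\noindent {\bf Proposition 2.} {\sl Suppose $S$ has at least two elements and $\omega\in\pi_k\langle\land Z_S\rangle$, $k\geq 1$. If for all $m\geq1$ and $\beta\in\pi_m\langle\land Z_S\rangle$ the map $(\omega,\beta)$ extends from $S^k\vee S^m$ to $S^k\times S^m$, then $\omega$ is trivial.}

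\vspace{3mm}\noindent {\sl proof:} By (A), $\omega$ is a linear form on $Z_S^k$. It is therefore an element of the product of the components of $L_S$, and so a formal series in non-empty words in the $x_\sigma$. Take for $\beta$ the class given by a letter $x_\sigma$. Again by (A), the extension yields a morphism
$$\varphi:\land Z_S\longrightarrow H(S^k)\otimes H(S^{n_\sigma})$$
which restricts to $\omega$ and to $x_\sigma$ on the two spheres. For $z\in Z_S$ the coefficient of the top class in $\varphi(dz)=0$ is $\pm\langle z,[\omega,x_\sigma]\rangle$. Thus $[\omega,x_\sigma]=0$, that is,
$$\omega\, x_\sigma=\pm\, x_\sigma\,\omega .$$
If a word $w$ occurs in $\omega$, then $wx_\sigma$ occurs on the left, hence on the right, and so $w$ begins with $x_\sigma$. This cannot hold for two different $\sigma$. Therefore $\omega=0$. \hfill$\square$

\section{Decomposable cycles}

Let $\land W$ be a minimal Sullivan algebra, and let $V\subset W$ be a graded subspace with $dV\subset\land V$. Write $W=V\oplus Z$, and consider the differential $\land V$-module
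$$P=\land W/\land V=\land V\otimes\land^+Z .$$
It is graded by word length in $W$. All the lengths that occur are at least $1$, and $d$ raises length by at least $1$. Call an element of $P$ \emph{decomposable} if it is a sum of terms of length at least $2$. Note that $P/VP=(\land^+Z,\overline d)$.

\vspace{3mm}\noindent {\bf Proposition 3.} {\sl If every decomposable cycle in $P$ is a boundary, then every decomposable cycle in $(\land Z,\overline d)$ is a boundary.}

\vspace{3mm}\noindent {\sl proof:} \emph{Step One: The hypothesis survives division by a non-zero homogeneous cycle $v\in V$.}

\vspace{1mm}
Write $W=\Q v\oplus W'$ and $V'=V\cap W'$. The quotient $(\land W',d')$ of $\land W$ by $v$ is again a minimal Sullivan algebra. Its module is $P'=\land W'/\land V'=P/vP$, and $P=\land v\otimes P'$ as graded vector spaces.

Let $c\in P'$ be a decomposable $d'$-cycle. In $P$ we have $dc=vc_1$, and we may take $c_1$ decomposable because the terms of $dc$ have length at least $3$. To show that $c$ is a $d'$-boundary it is enough to find $b\in P$ with
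\begin{equation}\label{lift}
dc=d(vb).
\end{equation}
Indeed, $vb$ is automatically decomposable. So $c-vb$ is then a decomposable cycle in $P$, hence a boundary, and it projects to $c$.

If $v$ has even degree, multiplication by $v$ is injective in $P$. Thus $v\,dc_1=d^2c=0$ makes $c_1$ a decomposable cycle in $P$. By hypothesis $c_1=db$, which gives (\ref{lift}).

If $v$ has odd degree, write $d=d'+v\theta$ on $\land W'$. Then $\theta$ is a derivation of even degree which preserves $\land V'$, and $d^2=0$ shows that it commutes with $d'$. Each element of $\land W'$ is killed by a power of $\theta$. In fact, the elements with this property form a subalgebra, and the Sullivan filtration (with $v\in W(0)$) satisfies $\theta W'(0)=0$ and $\theta W'(k+1)\subset\land W'(k)$, where $W'(k)=W'\cap W(k)$.

We may therefore argue by induction on the least $N$ for which $\theta^Nc=0$, the case $N=0$ being trivial. Here $c_1=\theta c$ is a decomposable $d'$-cycle with smaller $N$, and so $c_1=d'b$ for some $b\in P'$. Since $v^2=0$,
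$$dc=v\,d'b=v\,db=d(-vb),$$
which gives (\ref{lift}).

\vspace{3mm}\noindent\emph{Step Two: Any given cycle requires only finitely many divisions.}

\vspace{1mm}
Let $c\in\land^{\geq 2}Z$ be a $\overline d$-cycle, so that $dc\in VP$. By the Sullivan condition there are linearly independent homogeneous $v_1,\dots,v_r\in V$ with
$$dv_j\in\land(v_1,\dots,v_{j-1})\hspace{5mm}\mbox{and}\hspace{5mm}dc\in(v_1,\dots,v_r)P .$$
Apply Step One to $v_1,\dots,v_r$ in turn. It follows that the decomposable cycle $c$ is a boundary in $P/(v_1,\dots,v_r)P$, and hence also in $P/VP$. \hfill$\square$

\section{The attached cell and Theorem 1}

Let $\land W$ be the minimal model of $X$. By (A), $f$ is represented by a morphism $\land W\to H(S^n)$. Its coefficient on $[S^n]$ is a linear form $\varepsilon$ on $\land W$, which vanishes on decomposables.

Since $A_{PL}$ takes homotopy pushouts to homotopy pullbacks, $Y$ is modelled by the homotopy pullback of $\land W\to H(S^n)\leftarrow\Q$. To compute it, replace $\Q$ by the acyclic cdga $\Q\oplus\Q e\oplus\Q a$, with $de=a$ and zero products in positive degrees, mapped onto $H(S^n)$ by $e\mapsto[S^n]$. The pullback is the usual model (\cite[\S 13(d)]{FHTI})
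$$(\land W\oplus\Q a,D),\hspace{6mm}a^2=a\cdot\land^+W=0,\hspace{6mm}Da=0,\hspace{6mm}D\Phi=d\Phi+\varepsilon(\Phi)a .$$
Choose a minimal model $\tau:\land V\stackrel{\simeq}{\longrightarrow}\land W\oplus\Q a$. Its composite $\lambda:\land V\to\land W$ with the projection represents $i$. By the formulas above,
\begin{equation}\label{dec}
D=d\ \mbox{ on }\land^{\geq 2}W\hspace{6mm}\mbox{and}\hspace{6mm}\tau=\lambda\ \mbox{ on }\land^{\geq 2}V .
\end{equation}

Since $n\geq1$, $H^1(i)$ is injective. Thus (B) provides $\land V\otimes\land Z$, and $F(f)\simeq\langle\land Z\rangle$ is connected. Put $P=(\land V\otimes\land Z)/\land V$. The long exact sequences give
\begin{equation}\label{one}
\dim H(P)=\dim\ker H(i)+\dim\mathrm{coker}\,H(i)=\dim H(Y,X)=1 .
\end{equation}
In particular $Z\neq0$. Theorem 1 is the equivalence of (i) and (iii) in

\vspace{3mm}\noindent {\bf Theorem 1'.} {\sl In this notation the following are equivalent:
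\begin{enumerate}
\item[(i)] $[f]$ is rationally inert.
\item[(ii)] Every decomposable cycle in $(\land Z,\overline d)$ is a boundary.
\item[(iii)] $F(f)$ is rationally wedge-like.
\end{enumerate}}

\noindent {\sl proof:} \emph{(i) $\Rightarrow$ (ii):} By (A) the linear part of $\lambda$ is injective. So, as in (B), $W=V\oplus Z$, $\lambda$ is the inclusion, and $P=\land W/\land V$. In particular $\tau$ is an injective quasi-isomorphism, and its cokernel has zero homology.

Let $c\in\land^{\geq 2}W$ represent a cycle of $P$. Then $dc\in\land V\cap\land^{\geq 2}W=\land^{\geq 2}V$, and (\ref{dec}) gives $Dc=\tau(dc)$. Thus $c$ is a cycle in $\mathrm{coker}\,\tau$, and therefore a boundary there. The projection $\land W\oplus\Q a\to P$ factors through $\mathrm{coker}\,\tau$, and so $c$ is a boundary in $P$. Now apply Proposition 3.

\vspace{3mm}\emph{(ii) $\Rightarrow$ (iii):} This is Proposition 1.

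\vspace{3mm}\emph{(iii) $\Rightarrow$ (i):} Let $F(f)\simeq\langle\land Z_S\rangle$, and suppose first that $S$ has at least two elements. Let $\omega=\partial y$ be in the image of $\partial:\pi_{k+1}(Y_\Q)\to\pi_k(F(f))$, $k\geq1$. For any $\beta:S^m\to F(f)$, the action of the loop space on the fibre gives a map
$$S^k\times S^m\stackrel{y\times\beta}{\longrightarrow}\Omega(Y_\Q)\times F(f)\longrightarrow F(f)$$
which extends $(\omega,\beta)$ up to homotopy; this is Gottlieb's observation \cite{Go}. By Proposition 2, $\omega$ is trivial. Since $F(f)$ is connected, the homotopy exact sequence shows that $\pi_*(i_\Q)$ is onto in every degree.

Suppose finally that $S$ has one element, so that $F(f)$ is a rational sphere. Its homotopy groups $\mathrm{Hom}(Z^k,\Q)$ are countable, and so each $Z^k$ is finite dimensional. Applying (C) to $\land Z$ and to $\land Z_S$ gives $\dim H^+(\land Z)=1$. The Sullivan condition provides a non-zero homogeneous $z\in Z$ with $dz\in\land V$, and by minimality its class spans $H^+(\land Z)$.

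Now $\land V\otimes z$ is a subcomplex of $P$, isomorphic to $\land V$ up to a shift of degrees. Filter the quotient $\land V\otimes(\land^+Z/\Q z)$ by word length in $V$. This filtration is finite in each degree, and its layers $\land^pV\otimes(\land^+Z/\Q z,\overline d)$ have zero homology. Hence (\ref{one}) gives
$$\dim H(\land V)=\dim H(P)=1 .$$
Therefore $V=0$, $Y_\Q$ is a point, and $[f]$ is rationally inert. \hfill$\square$

\end{document}
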